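\documentclass[11pt,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact minimum of the relative $\mu-\tau$ breaking in the neutrino mass matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical scans in a fixed phase convention indicate that an approximate $\mu-\tau$ symmetry of the neutrino mass matrix favors quasi-degenerate masses. We minimize the relative breaking analytically over the atmospheric angle and over the Dirac, Majorana and unphysical phases. The minimum is $\sin(\gamma_0/3)$, with $\gamma_0$ an explicit function of the reactor parameters and the lightest mass. We prove this for a lightest mass above $5.7$ meV, and give two-sided bounds below that value. The minimum is reached by Tri-Bi-Maximal mixing corrected by one rotation, with vanishing Majorana phases. At the present central values, a breaking below $25\%$ allows a massless neutrino in the inverted hierarchy. In the normal hierarchy it sets a threshold for the lightest mass between $7.0$ and $8.4$ meV, and it implies $|m_{ee}|>5$ meV.
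\end{abstract}

\maketitle

\section{Introduction}

The angles $\theta_{12}$ and $\theta_{13}$ and the two squared mass differences are now known at the percent level \cite{NuFit,JUNO}. The angle $\theta_{23}$ is compatible with $\pi/4$, the Dirac phase $\delta_{CP}$ is poorly determined, and the Majorana phases $\beta_{1,2}$ are unknown. With diagonal charged leptons, the neutrino mass matrix is $M_\nu=(m_{\alpha\beta})=U\,{\rm diag}(m_1,m_2,m_3)\,U^T$, where $m_i\geq0$ and the first row of the lepton mixing matrix $U$ reads
\begin{equation}
U_{ei}=\left(\cos\theta_{12}\cos\theta_{13},\ \sin\theta_{12}\cos\theta_{13}\,e^{-i\beta_1/2},\ \sin\theta_{13}\,e^{-i\delta_{CP}-i\beta_2/2}\right).
\end{equation}

The observed mixing suggests the $\mu-\tau$ symmetry $m_{e\mu}=m_{e\tau}$, $m_{\mu\mu}=m_{\tau\tau}$ \cite{FN,XZ}. Its best known realization is the Tri-Bi-Maximal (TBM) pattern \cite{HPS},
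\begin{equation}
U_{TBM}=\frac{1}{\sqrt6}\begin{pmatrix}2&\sqrt2&0\\-1&\sqrt2&-\sqrt3\\-1&\sqrt2&\sqrt3\end{pmatrix}.
\end{equation}
The symmetry puts a zero in the first row of $U$, so it has to be broken. The breaking is usually measured by one of the pairs
\begin{equation}\label{old}
\hat\delta=\frac{m_{e\tau}}{m_{e\mu}}-1,\quad \hat\epsilon=\frac{m_{\tau\tau}}{m_{\mu\mu}}-1;\qquad
\epsilon_1=\frac{m_{e\mu}-m_{e\tau}}{m_{e\mu}+m_{e\tau}},\quad \epsilon_2=\frac{m_{\mu\mu}-m_{\tau\tau}}{m_{\mu\mu}+m_{\tau\tau}}.
\end{equation}

Gupta, Joshipura and Patel \cite{GJP} scanned the perturbations of the symmetric limit with $\theta_{13}=0$. For $|\epsilon_{1,2}|\leq0.3$ they found $\Sigma\equiv\sum m_i\geq0.1$ eV and $|m_{ee}|\geq0.01$ eV. In \cite{RP}, a small breaking was found to require nonzero Majorana phases. Rivera-Agudelo, Tostado and P\'erez-Lorenzana \cite{RTP} imposed $|\hat\delta|,|\hat\epsilon|<0.25$ on TBM mixing corrected by one rotation. Their scan selects a lightest mass $m_0$ above about $0.03$ eV, and excludes $\beta_1=0$ for the $1-3$ rotation. Two rotations give a similar picture \cite{RT}.

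Each of these scans fixes the phases of the lepton fields. As pointed out in \cite{XZ}, the parameters in Eq.~(\ref{old}) depend on these unobservable phases. There is also a second symmetric limit, with $\theta_{13}\neq0$ and vanishing $\sin2\theta_{12}$, which was studied by Fuki and Yasu\`e \cite{FY}. Liao, Marfatia and Whisnant \cite{LMW} showed numerically that small absolute perturbations of it fit the data, and P\'erez-Lorenzana \cite{PL} built a hierarchical texture on it. We are not aware of a determination of how small the relative breaking can be when all phases and both limits are admitted.

In this paper we obtain that minimum in closed form, with no expansion in small parameters. First, we separate the reactor parameters from the rest of the mixing matrix and derive a sum rule. We then turn the sum rule into an inequality for the breaking, and minimize it over the Majorana phases. Next, we apply the result to the two corrected TBM patterns and to an arbitrary mixing matrix, including its consequences for $|m_{ee}|$. A summary closes the paper.

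\section{Deviations from the TBM pattern and general mixing}

We assume that the masses are distinct and that no $U_{ei}$ vanishes. Let $\Delta_{ij}=m_i^2-m_j^2$ and
\begin{equation}
u_i=|U_{ei}|^2,\quad \lambda_i=m_i\frac{U_{ei}^2}{u_i},\quad K=\sqrt{u_1u_2u_3},\quad m_\beta^2=\sum_iu_im_i^2,\quad m_{ee}=\sum_iu_i\lambda_i .
\end{equation}
We call $u_i$ and $\Delta_{ij}$ the reactor parameters. The Majorana phases are contained in the $\lambda_i$.

The corrected patterns of \cite{RTP} are
\begin{equation}\label{ansatz}
U=U_{TBM}\,U_{ij}(\phi,\sigma)\,{\rm diag}(1,e^{-i\alpha_1/2},e^{-i\alpha_2/2}),
\end{equation}
where $U_{ij}$ is a rotation by $\phi$ in the $i-j$ plane with $ij$ entry $\sin\phi\,e^{-i\sigma}$. The $1-3$ rotation (Case I) gives $u_2=1/3$ and $u_3=\frac23\sin^2\phi$. The $2-3$ rotation (Case II) gives $u_1=2/3$ and $u_3=\frac13\sin^2\phi$. These are the two trimaximal patterns \cite{AR}. In both of them
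\begin{equation}\label{lam}
\lambda_i=\left(m_1,\ m_2e^{-i\alpha_1},\ m_3e^{-i(\alpha_2+2\sigma)}\right).
\end{equation}

Let us now treat an arbitrary $U$. For cyclic $(i,j,k)$ put $c_i=\Delta_{jk}$, so that $\sum c_i=\sum c_im_i^2=0$. Define $h>0$ by $h^2=\sum_{i<j}u_iu_j\Delta_{ij}^2$. The rows
\begin{equation}\label{O}
O_{1i}=\sqrt{u_i},\qquad O_{2i}=\frac{\sqrt{u_i}\,(m_i^2-m_\beta^2)}{h},\qquad O_{3i}=\frac{Kc_i}{h\sqrt{u_i}}
\end{equation}
form a real orthogonal matrix. Up to the phases of its columns, $U$ has the same first row as $O$. Hence there is a $2\times2$ unitary matrix $T$ such that
\begin{equation}\label{block}
M_\nu={\rm diag}(1,T)\,O\,{\rm diag}(\lambda_i)\,O^T\,{\rm diag}(1,T^T)\equiv\begin{pmatrix}m_{ee}&x^T\\x&B\end{pmatrix}.
\end{equation}
The four parameters of $T$ account for $\theta_{23}$, $\delta_{CP}$ and the phases of the $\mu$ and $\tau$ fields. A common phase of these two fields drops out of Eq.~(\ref{old}), so we may take $\det T=1$.

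The matrix $T$ acts as $x\to Tx$ and $B\to TBT^T$. Therefore the following quantities can be computed at $T=1$:
\begin{align}
y&\equiv x^\dagger x=m_\beta^2-|m_{ee}|^2=\sum_{i<j}u_iu_j|\lambda_i-\lambda_j|^2>0,\label{y}\\
N&\equiv{\rm tr}\,BB^\dagger=\sum_im_i^2-2m_\beta^2+|m_{ee}|^2,\\
D&\equiv\det B=u_1\lambda_2\lambda_3+u_2\lambda_1\lambda_3+u_3\lambda_1\lambda_2 .
\end{align}
The combination $x_\tau(Bx^*)_\mu-x_\mu(Bx^*)_\tau$ is also invariant. The first column of $M_\nu M_\nu^\dagger$ has lower part $Bx^*+m_{ee}^*x$, which equals $(h,0)^T$ at $T=1$. There the combination reduces to $hx_\tau=K\sum c_i\lambda_i$. We obtain the sum rule
\begin{equation}\label{sumrule}
m_{\mu\mu}m_{e\mu}^*m_{e\tau}-m_{\tau\tau}m_{e\mu}m_{e\tau}^*-m_{\mu\tau}\left(|m_{e\mu}|^2-|m_{e\tau}|^2\right)=KW,\qquad W\equiv\sum_ic_i\lambda_i .
\end{equation}
The left side vanishes in the symmetric limit. The right side involves only the masses, the reactor parameters and the phases of the $\lambda_i$.

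\section{$\mu-\tau$ symmetric limit in the mass matrix}

It is convenient to normalize the breaking in a way that treats $\mu$ and $\tau$ equally,
\begin{equation}
\eta_1=\frac{|m_{e\mu}-m_{e\tau}|}{|m_{e\mu}|+|m_{e\tau}|},\qquad \eta_2=\frac{|m_{\mu\mu}-m_{\tau\tau}|}{|m_{\mu\mu}|+|m_{\tau\tau}|},\qquad \eta=\max(\eta_1,\eta_2),
\end{equation}
with $\eta_2=0$ if both diagonal entries vanish. Writing $r=\max(|\hat\delta|,|\hat\epsilon|)$, the triangle inequality gives
\begin{equation}\label{compare}
\max(|\epsilon_1|,|\epsilon_2|)\geq\eta,\qquad r\geq\frac{2\eta}{1+\eta}.
\end{equation}
In particular, the condition $r<0.25$ of \cite{RTP} implies $\eta<1/7$. We denote by $\eta_{\min}$ the minimum of $\eta$ over $T$ and the phases of the $\lambda_i$, at fixed $m_i$ and $u_i$.

Let $\eta=\sin\chi$ with $\chi\leq\pi/6$. All the lower bounds below hold trivially for larger $\eta$. Following the usual map from spinors to vectors, we define
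\begin{align}
\vec b&=\left(m_{\mu\mu}-m_{\tau\tau},\ i(m_{\mu\mu}+m_{\tau\tau}),\ -2m_{\mu\tau}\right),\nonumber\\
\vec n&=y^{-1}\left(2\,{\rm Re}\,m_{e\mu}^*m_{e\tau},\ 2\,{\rm Im}\,m_{e\mu}^*m_{e\tau},\ |m_{e\mu}|^2-|m_{e\tau}|^2\right).
\end{align}
Then $\vec n$ is a unit vector, $\vec b\cdot\vec b^{\,*}=2N$ and $\vec b\cdot\vec b=-4D$. The sum rule becomes $\vec b\cdot\vec n=2KW/y$. For any phase factor $\omega$, the real vector $\vec v={\rm Re}(\omega^*\vec b)$ satisfies
\begin{equation}
v_n\equiv\vec v\cdot\vec n=\frac{2K}{y}{\rm Re}(\omega^*W),\qquad v^2=N-2\,{\rm Re}(\omega^{*2}D)\leq R^2\equiv N+2|D| .
\end{equation}

The two breaking parameters restrict $\vec n$ and $\vec v$ separately. Write $n_1=\cos\vartheta$. Since $|m_{e\mu}-m_{e\tau}|^2=2y\sin^2(\vartheta/2)$ and $(|m_{e\mu}|+|m_{e\tau}|)^2\leq2y$, we have $\vartheta\leq2\chi$. Next, $|m_{\mu\mu}m_{\tau\tau}|\leq|D|+|m_{\mu\tau}|^2$ gives $|m_{\mu\mu}|+|m_{\tau\tau}|\leq R$, and so $v_1\leq|b_1|\leq R\sin\chi$.

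Suppose $v_n>0$. Decomposing $\vec v$ along $\vec n$ gives $v_1\geq v_n\cos\vartheta-\sqrt{v^2-v_n^2}\,\sin\vartheta$, and the right side decreases with $\vartheta$ on $[0,\pi/2]$. Therefore
\begin{equation}\label{step}
v_n\cos2\chi\leq\sin\chi\left(2\cos\chi\sqrt{v^2-v_n^2}+R\right).
\end{equation}
Now let
\begin{equation}\label{Rbar}
\bar R^2=\frac{2v^2+R^2}{3}=N+\frac23|D|-\frac43{\rm Re}(\omega^{*2}D),
\end{equation}
and put $v_n=\bar R\sin\gamma$ with $0<\gamma\leq\pi/2$. We claim that $\gamma\leq3\chi$, and may assume $\gamma>\chi$. With $s=\bar R^2-v^2\geq0$, the bracket in Eq.~(\ref{step}) is
\begin{equation}
F(s)=2\cos\chi\sqrt{\bar R^2\cos^2\gamma-s}+\sqrt{\bar R^2+2s}.
\end{equation}
This function decreases with $s$, because $\cos\chi>\cos\gamma$. Replacing it by $F(0)$ turns Eq.~(\ref{step}) into $\sin(\gamma-2\chi)\leq\sin\chi$, which proves the claim. Thus, for every $\omega$,
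\begin{equation}\label{master}
2K\,{\rm Re}(\omega^*W)\leq y\,\bar R\,\sin3\chi .
\end{equation}
Choosing $\omega$ along $W$ and using $\bar R\leq R$, we find
\begin{equation}\label{region}
2K\left|\Delta_{32}\lambda_1-\Delta_{31}\lambda_2+\Delta_{21}\lambda_3\right|\leq(3\eta-4\eta^3)\left(m_\beta^2-|m_{ee}|^2\right)R .
\end{equation}
This inequality bounds the allowed region of the Majorana phases for any $\theta_{23}$ and $\delta_{CP}$, in any phase convention.

\section{Minimum of the breaking}

To minimize over the Majorana phases, we express $y$ through $W$. For cyclic $(i,j,k)$ define
\begin{equation}\label{zi}
z_i=\frac{c_iu_ju_k-c_ju_iu_k-c_ku_iu_j}{2c_jc_k},\qquad z=\sum_iz_i\lambda_i .
\end{equation}
The $z_i$ depend only on the reactor parameters, and they solve $c_iz_j+c_jz_i=-u_iu_j$ for $i\neq j$. Moreover, $\sum_ic_i|\lambda_i-\lambda_j|^2=-2\,{\rm Re}(\lambda_j^*W)$. Multiplying by $z_j$, summing over $j$ and using Eq.~(\ref{y}) gives
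\begin{equation}\label{yW}
y=2\,{\rm Re}(z^*W).
\end{equation}
In particular $z\neq0$. With $\omega=z/|z|$, both $y$ and $W$ cancel from Eq.~(\ref{master}), leaving
\begin{equation}\label{zR}
K\leq|z|\,\bar R\,\sin3\chi .
\end{equation}

A first bound follows at once. We have $|z|\leq\hat z\equiv\sum|z_i|m_i$. Also, $N$ and $|D|$ are largest when all $\lambda_i=m_i$. In that case $B$ is positive semidefinite at $T=1$, so $R={\rm tr}\,B$. Hence $\bar R\leq R\leq S\equiv\sum(1-u_i)m_i$ for all phases, and $\sin3\chi\geq K/(\hat zS)$.

For an upper bound on $\eta_{\min}$, take $\lambda_i=(m_1,m_2,-m_3)$. At this point $z=z_0$, $m_{ee}=m_{ee}^0$ and $D=-E_0$, where
\begin{align}
z_0&=z_1m_1+z_2m_2-z_3m_3,& m_{ee}^0&=u_1m_1+u_2m_2-u_3m_3,\nonumber\\
E_0&=m_3d-u_3m_1m_2,& d&=u_1m_2+u_2m_1 .
\end{align}
We also define
\begin{equation}\label{gamma0}
R_0^2=\sum_im_i^2-2m_\beta^2+(m_{ee}^0)^2+2E_0,\qquad \gamma_0=\arcsin\frac{K}{|z_0|R_0}.
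\end{equation}
A real rotation $T$ brings $x$ to $(\sqrt y,0)^T$ and leaves $B$ real, with diagonal entries $p,p'$ and off-diagonal entry $q$. Equations (\ref{sumrule}) and (\ref{yW}) give $2|q|=K/|z_0|$, while $(p-p')^2+4q^2=N-2D=R_0^2$. So $p-p'+2iq=\pm R_0e^{i\gamma'}$ with $|\gamma'|=\gamma_0$. We now apply the further unitary matrix
\begin{equation}
\frac{1}{\sqrt2}\begin{pmatrix}e^{i\psi}&ie^{i\psi}\\e^{-i\psi}&-ie^{-i\psi}\end{pmatrix},\qquad\psi=-\frac{\gamma'}{3}.
\end{equation}
The result is $m_{e\mu}=m_{e\tau}^*=\sqrt{y/2}\,e^{-i\gamma'/3}$ and $m_{\mu\mu}=m_{\tau\tau}^*=\pm\frac12R_0e^{i\gamma'/3}$. Consequently
\begin{equation}\label{attained}
\eta_1=\eta_2=\eta_0\equiv\sin\frac{\gamma_0}{3},\qquad|\hat\delta|=|\hat\epsilon|=2\eta_0,\qquad|\epsilon_1|=|\epsilon_2|=\tan\frac{\gamma_0}{3}.
\end{equation}
This matrix has $|U_{\mu i}|=|U_{\tau i}|$. It is of the $\mu-\tau$ reflection form \cite{HS,GL}, with $\theta_{23}=\pi/4$ and $\delta_{CP}=\pm\pi/2$. The signs of the $\lambda_i$ then correspond to $\beta_1=\beta_2=0$. So far we have shown that, for all masses and reactor parameters,
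\begin{equation}\label{twosided}
\sin\left(\frac13\arcsin\frac{K}{\hat zS}\right)\leq\eta_{\min}\leq\sin\frac{\gamma_0}{3}.
\end{equation}

Let us now find when the upper bound is the exact minimum. Assume $z_0>0$ and $E_0>0$. By Eq.~(\ref{zR}), it is enough to show that $|z|\bar R\leq z_0R_0$ for all Majorana phases. With $\omega=z/|z|$, write
\begin{equation}
\omega^*\lambda_i=(m_1e^{i\xi_1},\ m_2e^{i\xi_2},\ -m_3e^{i\xi_3}),\qquad t_i=\left|\sin\frac{\xi_i}{2}\right|,\qquad t_{ij}^\pm=\left|\sin\frac{\xi_i\pm\xi_j}{2}\right| .
\end{equation}
Put $A_1=u_2m_1m_3$, $A_2=u_1m_2m_3$ and $A_3=u_3m_1m_2$, so that $A_1+A_2=m_3d$. Then
\begin{equation}
E\equiv-\omega^{*2}D=A_1e^{i(\xi_1+\xi_3)}+A_2e^{i(\xi_2+\xi_3)}-A_3e^{i(\xi_1+\xi_2)} .
\end{equation}
Using $|z|={\rm Re}(\omega^*z)$, and dropping a nonpositive term in each of the last two lines, we have
\begin{align}
|z|-z_0&=-2z_1m_1t_1^2-2z_2m_2t_2^2+2z_3m_3t_3^2,\nonumber\\
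{\rm Re}\,E-E_0&=-2A_1(t_{13}^+)^2-2A_2(t_{23}^+)^2+2A_3(t_{12}^+)^2,\nonumber\\
|m_{ee}|^2-(m_{ee}^0)^2&\leq4u_3m_3\left[u_1m_1(t_{13}^-)^2+u_2m_2(t_{23}^-)^2\right],\nonumber\\
2E_0(|E|-E_0)\leq|E|^2-E_0^2&\leq4A_3\left[A_2(t_{13}^-)^2+A_1(t_{23}^-)^2\right].
\end{align}
Inserting the last three lines in Eq.~(\ref{Rbar}) gives
\begin{equation}
\bar R^2-R_0^2\leq\sum_{j=1,2}\left[P_j(t_{j3}^-)^2-\frac83A_j(t_{j3}^+)^2\right]+\frac83A_3(t_{12}^+)^2,
\end{equation}
where
\begin{equation}
P_1=4u_1u_3m_1m_3\left(1+\frac{m_2^2}{3E_0}\right),\qquad P_2=4u_2u_3m_2m_3\left(1+\frac{m_1^2}{3E_0}\right).
\end{equation}
The triangle inequality for chords of a circle gives $|t_i-t_j|\leq t_{ij}^\pm\leq t_i+t_j$. Hence $(t_{ij}^\pm)^2\leq2t_i^2+2t_j^2$, and $(t_{j3}^+)^2\geq\frac{k}{k+1}t_3^2-kt_j^2$ for any $k>0$. Finally, $\ln w\leq w-1$ yields
\begin{equation}
R_0^2\,\ln\frac{|z|^2\bar R^2}{z_0^2R_0^2}\leq\frac L2(|z|-z_0)+\bar R^2-R_0^2,\qquad L\equiv\frac{4R_0^2}{z_0}.
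\end{equation}
The right side is thus bounded by a linear combination of $t_1^2$, $t_2^2$ and $t_3^2$. Its three coefficients are negative if, for some $k>0$,
\begin{align}
Lz_jm_j&>2P_j+\frac83kA_j+\frac{16}{3}A_3\qquad(j=1,2),\label{C1}\\
\frac83\,\frac{k}{k+1}\,m_3d&>2(P_1+P_2)+Lz_3m_3 .\label{C2}
\end{align}
Under these conditions we arrive at our main result,
\begin{equation}\label{main}
\boxed{\ \eta_{\min}=\sin\left(\frac13\arcsin\frac{\sqrt{u_1u_2u_3}}{z_0R_0}\right)\ }
\end{equation}
Equality requires all $t_i=0$, so the minimum is reached only for $\beta_1=0$ and $\beta_2+2\delta_{CP}=\pi$ modulo $2\pi$. By Eqs.~(\ref{compare}) and (\ref{attained}), the minimum of $r$ then lies between $2\eta_0/(1+\eta_0)$ and $2\eta_0$. The minimum of $\max|\epsilon_{1,2}|$ lies between $\eta_0$ and $\eta_0/\sqrt{1-\eta_0^2}$.

\section{Results}

All the numbers below are evaluations of these formulas at the central values of \cite{NuFit} (variant ATM-IC23). For the normal hierarchy (NH) these are $\sin^2\theta_{12}=0.3039$, $u_3=0.02240$, $\Delta_{21}=74.51$ meV$^2$ and $\Delta_{31}=2514$ meV$^2$. For the inverted hierarchy (IH) they are $\sin^2\theta_{12}=0.3034$, $u_3=0.02245$, $\Delta_{21}=74.38$ meV$^2$ and $\Delta_{32}=-2526$ meV$^2$. In Cases I and II, $\theta_{12}$ is fixed by the pattern instead. Table \ref{tab1} lists the resulting constants.

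\begin{table}[h]
\begin{tabular}{llccccccc}
\hline
 & & $u_1$ & $u_2$ & $K$ & $z_1$ & $z_2$ & $z_3$ & $dz_0/(z_3S^2)$\\
\hline
NH & Case I & 0.6443 & 1/3 & 0.06936 & 102.8 & 193.9 & 2.777 & 2.23\\
 & Case II & 2/3 & 0.3109 & 0.06814 & 104.3 & 192.5 & 2.935 & 2.11\\
 & General & 0.6805 & 0.2971 & 0.06730 & 105.4 & 191.5 & 3.029 & 2.05\\
IH & Case I & 0.6442 & 1/3 & 0.06943 & 192.8 & 102.2 & $-0.047$ & \\
 & Case II & 2/3 & 0.3109 & 0.06821 & 191.2 & 103.5 & $-0.294$ & \\
 & General & 0.6810 & 0.2966 & 0.06734 & 190.1 & 104.5 & $-0.455$ & \\
\hline
\end{tabular}
\caption{Reactor constants, with $z_i$ in eV$^{-2}$. The last column is evaluated at $m_1=5.7$ meV.}\label{tab1}
\end{table}

We first verify Eqs.~(\ref{C1}) and (\ref{C2}) for all six rows. We use $R_0\leq S$, and $R_0^2\geq4E_0$, which follows from $N\geq2|D|$. Since $u_1m_1+u_2m_2\leq d$, we also have
\begin{equation}\label{Psum}
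2(P_1+P_2)\leq8u_3m_3d\left(1+\frac{m_1m_2}{3E_0}\right).
\end{equation}

For NH we take $k=5$. From $m_1m_2\leq m_3d/(1-u_3)$ we get $E_0\geq m_3d\,(1-2u_3)/(1-u_3)$. From $z_3>0$ and $u_1z_1\geq u_2z_2$ we get $z_0\leq(z_1+z_2)d/(1-u_3)$. Therefore
\begin{equation}
Lz_jm_j\geq16(1-2u_3)\frac{z_j}{z_1+z_2}\,m_jm_3,
\end{equation}
which exceeds $5.2\,m_1m_3$ for $j=1$ and $9.8\,m_2m_3$ for $j=2$. The bound on $E_0$ gives $m_2^2/E_0<1.6$, and hence $2P_j+\frac{16}{3}A_3<0.32\,m_jm_3$. The right side of Eq.~(\ref{C1}) is then below $4.8\,m_1m_3$ and $9.5\,m_2m_3$, respectively, so this condition holds.

The same bounds give $m_1m_2/E_0\leq1/(1-2u_3)$, so Eq.~(\ref{Psum}) is below $0.242\,m_3d$. Condition (\ref{C2}) therefore follows from $dz_0/(z_3S^2)\geq2.03$, which holds at $m_1=5.7$ meV by Table \ref{tab1}. It also holds for all larger $m_1$. Indeed, $d/m_2$ and $z_0/m_2$ grow with $m_1$, while $S/m_2$ decreases once $(1-u_1)\Delta_{21}/m_1<(1-u_3)\Delta_{32}/m_3$, that is, for $m_1/m_3>0.012$.

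For IH we take $k=1$ and $m_3\geq5$ meV. Then $E_0/(m_1m_2)\geq(1-u_3)m_3/m_2-u_3>1/14$, and Eq.~(\ref{Psum}) is below $1.02\,m_3d$. Since $z_3<0$, Eq.~(\ref{C2}) holds. The right side of Eq.~(\ref{C1}) is below $4m_3d+\frac{16}{3}A_3$, and so below $4E_0+0.22\,m_1^2$. On the left side, $z_jm_j>z_0/3$ for $j=1,2$. Also $R_0\geq m_1$, because the eigenvalues of the real block $B$ interlace those of $M_\nu$, which are $m_2>m_1>-m_3$. Thus $Lz_jm_j>\frac43R_0^2\geq4E_0+m_1^2/3$, as required.

This proves Eq.~(\ref{main}) for $m_1\geq5.7$ meV in NH and for $m_3\geq5$ meV in IH. For lighter spectra we use Eq.~(\ref{twosided}).

\subsection{Case I: 1-3 rotation}

Set $\sigma=\pm\pi/2$ and $\alpha_1=\alpha_2=0$ in Eq.~(\ref{ansatz}). Then $|U_{\mu i}|=|U_{\tau i}|$, and Eq.~(\ref{lam}) gives $\lambda_i=(m_1,m_2,-m_3)$. Up to rephasing and complex conjugation, this is the matrix of Eq.~(\ref{attained}). Thus, in the mass range above, the ansatz contains the absolute minimum among all mixing matrices with the same $u_i$.

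The minimum lies at the point $\alpha_1=\alpha_2=0$, which the scan of \cite{RTP} discards. That exclusion is therefore a property of the phase convention. After rephasing, $|\hat\delta|=|\hat\epsilon|=0.065$ for IH with $m_3=0$, and $0.242$ for NH with $m_1=9$ meV. Case I itself predicts $\sin^2\theta_{12}=0.341$, which is now outside the $3\sigma$ range of \cite{NuFit}.

\subsection{Case II: 2-3 rotation}

This case predicts $\sin^2\theta_{12}=0.318$, which is inside that range. The same choice of phases gives $|\hat\delta|=|\hat\epsilon|=0.063$ for IH with $m_3=0$, and $0.238$ for NH with $m_1=9$ meV.

The last value can be checked directly. For $\sigma=\pi/2$, Eq.~(\ref{ansatz}) gives
\begin{equation}
M_\nu=\begin{pmatrix}8.74&-0.26+6.48i&-0.26-6.48i\\-0.26+6.48i&27.58+12.96i&-19.10\\-0.26-6.48i&-19.10&27.58-12.96i\end{pmatrix}\ {\rm meV}.
\end{equation}
As written, this matrix has $|\hat\delta|\simeq2$. Now multiply the $\tau$ row and column by a phase factor of argument $198.3^\circ$, which changes no observable. The ratios $m_{e\tau}/m_{e\mu}$ and $m_{\tau\tau}/m_{\mu\mu}$ become pure phases of $13.7^\circ$ and $-13.7^\circ$, so that $|\hat\delta|=|\hat\epsilon|=0.238$. In the symmetric part of the rephased matrix, the $\mu-\tau$ odd state has a mass of about $11$ meV. The nearby symmetric limit is thus the one of \cite{FY,LMW,PL}, and not the one with $\theta_{13}=0$.

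\subsection{General mixing matrix}

Table \ref{tab2} shows the minimum for the measured reactor parameters. At $m_1=4$ meV, the matrix of Eq.~(\ref{attained}) has $|\epsilon_{1,2}|=0.20$, $\Sigma=64$ meV and $|m_{ee}|=4.4$ meV. The limits of \cite{GJP} therefore do not extend beyond the convention and the symmetric limit chosen there.

\begin{table}[h]
\begin{tabular}{lccccccc}
\hline
 & \multicolumn{5}{c}{NH} & \multicolumn{2}{c}{IH}\\
$m_0$ & 0 & 4 & 7 & 10 & 20 & 0 & 10\\
\hline
$\Sigma$ & 58.8 & 63.8 & 68.7 & 74.3 & 95.8 & 99.8 & 111.8\\
$\eta_{\min}$ & 0.245--0.313 & 0.170--0.200 & 0.144 & 0.107 & 0.050 & 0.0299--0.0314 & 0.025\\
$m_{ee}^0$ & 1.4 & 4.4 & 6.9 & 9.6 & 18.9 & 48.6 & 49.4\\
\hline
\end{tabular}
\caption{Minimum breaking, with masses in meV. Single values follow from Eq.~(\ref{main}) and intervals from Eq.~(\ref{twosided}).}\label{tab2}
\end{table}

From now on we impose $r<0.25$ in some phase convention. Then $\sin3\chi<143/343$, and Eq.~(\ref{zR}) requires $|z|\bar R>0.1614$. In NH, the products $\hat zS$ and $z_0R_0$ grow with $m_1$. For $m_1\leq5.7$ meV we have $|z|\bar R\leq\hat zS<0.160$. For $m_1$ between $5.7$ and $7$ meV we have $|z|\bar R\leq z_0R_0<0.161$. Hence
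\begin{equation}\label{massbound}
m_1>7.0\ {\rm meV},\qquad\Sigma>68.7\ {\rm meV}.
\end{equation}
Conversely, $2\eta_0<0.25$ for $m_1\geq8.4$ meV, which corresponds to $\Sigma\geq71.3$ meV.

The bound on $\Sigma$ exceeds the $95\%$ limit $\Sigma<64.2$ meV obtained in $\Lambda$CDM \cite{DESI1}. Below that limit, Eqs.~(\ref{compare}) and (\ref{twosided}) give $r>0.28$ for all phases. With evolving dark energy the limit is $166$ meV \cite{DESI2}, and an approximate symmetry remains viable in both hierarchies.

Let us turn to neutrinoless double beta decay. At $T=1$, Eq.~(\ref{O}) gives $y=|x_\mu|^2+K^2|W|^2/h^2$, with $|x_\mu|\leq\Lambda\equiv\sum u_i|m_i^2-m_\beta^2|m_i/h$. Also $R^2\leq C-y$, where $C=\sum m_i^2-m_\beta^2+2(A_1+A_2+A_3)$. Equation (\ref{region}) then becomes a condition on $y=m_\beta^2-|m_{ee}|^2$ alone,
\begin{equation}\label{cubic}
1-\frac{\Lambda^2}{y}\leq\kappa\,y\,(C-y),\qquad\kappa=\frac{(143/343)^2}{4h^2}.
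\end{equation}
Any upper bound on $y$ can be inserted on the right side to obtain a new one. We give two examples, in meV units.

For IH with $m_3=0$ we have $\Lambda^2=54.3$, $C=2671$ and $\kappa=3.21\times10^{-7}$. Starting from $y(C-y)\leq C^2/4$, we obtain in turn $y<128$, $61$ and $57.3$. Here $m_\beta^2=2418.6$ and $y=54.4+2010\sin^2(\beta_1/2)$. Thus $|m_{ee}|$ lies between $48.5$ and $48.7$ meV, and $|\beta_1|<5^\circ$. Without the symmetry condition, $|m_{ee}|$ could be as small as $18.8$ meV.

For NH with $m_1=10$ meV we have $\Lambda^2=81.3$, $C=3939$ and $\kappa=3.17\times10^{-7}$. Starting from $y\leq m_\beta^2=178.5$, we obtain $y<103.4$ and then $y<93.2$. So $|m_{ee}|$ lies between $9.2$ and $11.9$ meV, whereas the unconstrained range starts at $1.7$ meV.

There is also a bound valid for all masses,
\begin{equation}
|m_{ee}|>5\ {\rm meV}.
\end{equation}
It is automatic in IH. In NH, suppose that $|m_{ee}|\leq5$ meV. The increasing function $u_1m_1-u_2m_2-u_3m_3$ is a lower bound on $|m_{ee}|$, and this forces $m_1<18$ meV. Then $a=u_1\lambda_1+u_2\lambda_2$ obeys $|a|<6.2$ meV. For real $k_1$ and $k_2$ one has the identity
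\begin{equation}
|k_1\lambda_1+k_2\lambda_2|^2=\frac{k_1k_2}{u_1u_2}|a|^2+(k_2u_1-k_1u_2)\left(\frac{k_2m_2^2}{u_1}-\frac{k_1m_1^2}{u_2}\right).
\end{equation}
For $(k_1,k_2)=(z_1,z_2)$, the last factor is at most $z_2\Delta_{21}/u_1$. Adding the term $z_3m_3$, we find $|z|<2.6\times10^{-3}$ meV$^{-1}$. For $(k_1,k_2)=(u_2,u_1)$ we find $|u_2\lambda_1+u_1\lambda_2|<8.2$ meV, so $|D|<446$ meV$^2$ and $R<61$ meV. Then $|z|\bar R<0.159$, in contradiction with $|z|\bar R>0.1614$.

\section{Summary}

We have minimized the relative $\mu-\tau$ breaking of the neutrino mass matrix over $\theta_{23}$ and all phases. The minimum, Eq.~(\ref{main}), depends only on the reactor parameters and the lightest mass. It is reached by a matrix with $\mu-\tau$ reflection symmetry and vanishing Majorana phases, which belongs to the corrected TBM patterns whenever $\theta_{12}$ takes their predicted values. A small breaking thus does not require quasi-degenerate masses. The condition $|\hat\delta|,|\hat\epsilon|<0.25$ can be met with $m_3=0$ in IH and with $m_1=8.4$ meV in NH. It cannot be met with $\Sigma\leq68.7$ meV or with $|m_{ee}|\leq5$ meV.

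The exact minimum is proved for $m_1\geq5.7$ meV in NH and $m_3\geq5$ meV in IH. For lighter spectra, and for the parameters of Eq.~(\ref{old}), we have obtained two-sided bounds only. The quoted numbers refer to central values, without propagated errors. The lower bounds hold for any $\theta_{23}$ and $\delta_{CP}$, while the minimizing matrix has $\theta_{23}=\pi/4$ and maximal $CP$ violation. The values $\theta_{23}=\pi/4$ and $\delta_{CP}=-\pi/2$ lie within the $3\sigma$ ranges of \cite{NuFit}, but they are not the best fit. A measurement of other values can only raise the minimum breaking.

\end{document}
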